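# A short proof of the Hilbert series criterion for 3-Calabi–Yau potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Solotar proved that an $N$-Koszul algebra defined by a homogeneous potential of degree $N+1$ in $n$ variables is 3-Calabi–Yau if and only if its Hilbert series is $(1-nt+nt^N-t^{N+1})^{-1}$. We give a short proof from the definitions. It uses no Koszul theory, minimal resolutions or Artin–Schelter regularity. It also shows that the Koszul hypothesis is unnecessary and that the ground field can be arbitrary.

## 1. Introduction

Let $k$ be a field, and let $n\ge1$ and $N\ge2$. Grade $F=k\langle x_1,\dots,x_n\rangle$ by $\deg x_i=1$. The cyclic derivative $\partial_i:F\to F$ is the linear map given on a word $f$ by
$$\partial_i f=\sum_{f=ux_iv}vu .$$
Fix a homogeneous element $w\in F$ of degree $N+1$, the *potential*, and put
$$A=F/(\partial_1w,\dots,\partial_nw),\qquad h_A(t)=\sum_{m\geq 0}(\dim A_m)\,t^m,\qquad p(t)=1-nt+nt^N-t^{N+1}.$$

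Let $E=A\otimes A^{\mathrm{op}}$, so that $(a\otimes b)(u\otimes v)=au\otimes vb$. We identify $A$-bimodules with left $E$-modules. The algebra $A$ is *3-Calabi–Yau* if it has a finite resolution by finitely generated projective bimodules and
$$\operatorname{Ext}^i_E(A,E)=0\ \text{ for } i\ne3,\qquad \operatorname{Ext}^3_E(A,E)\cong A\ \text{ as bimodules}.$$
The bimodule structure on Ext comes from the inner action $a\cdot(u\otimes v)\cdot b=ub\otimes av$. This is the definition used in [BS].

**Theorem.** *The algebra $A$ is 3-Calabi–Yau if and only if $h_A(t)=p(t)^{-1}$.*

### Previous results

Ginzburg [G, §§1.6, 5.3] and Bocklandt [B, Theorem 4.3] characterized the Calabi–Yau property by the exactness of a self-dual complex of bimodules. Ginzburg credits this complex independently to Van den Bergh. Bocklandt deduced that the Hilbert series formula is necessary [B, Theorem 4.6].

The converses known to me each have an additional hypothesis.

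* Berger and Solotar [BS, Theorem 1.1] proved the Theorem assuming that $A$ is $N$-Koszul, with $n\geq 2$ and $\operatorname{char}k=0$.
* Iyudu and Shkarin [IS, §3.1] proved that the one-sided version of the complex is exact if and only if $h_A=p^{-1}$ and no nonzero $b\in A$ satisfies $x_1b=\dots=x_nb=0$.
* Reyes and Rogalski [RR, Lemma 8.6] gave a criterion that also covers quivers and twisted potentials: the algebra has the expected Hilbert series and zero socles. The criterion is stated in this form in the recent paper [GK].

### What is new

The Theorem contains that of Berger and Solotar, and assumes neither Koszulity nor vanishing of a socle. To my knowledge this stronger statement is new.

The new part of the proof is the converse implication in Section 3. A comparison of degrees shows that the kernel of the leftmost differential lies in $A_{\ge1}\otimes A$. One induction on degree then gives exactness.

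The material of Section 2 is known from [G] and [B]. We prove it in full, so that no result from the references is assumed.

## 2. The self-dual complex

The flip $(a\otimes b)^*=b\otimes a$ is an involutive anti-automorphism of $E$. For a matrix $B$ over $E$, let $B^*$ be its transpose with all entries flipped. Then $(BB')^*=B'^*B^*$. Elements of $E^n$ are rows, and $e_1,\dots,e_n$ is the standard basis.

Let $\xi$ be the column with entries $x_j\otimes1-1\otimes x_j$. Let $D:F\to E^n$ be the derivation with $D(x_j)=e_j$. On a word $f$ it is given by
$$D(f)=\sum_j\ \sum_{f=ux_jv}(u\otimes v)\,e_j .$$
The sum $D(f)\xi$ telescopes, so
$$D(f)\,\xi=f\otimes1-1\otimes f\qquad\text{for all } f\in F. \tag{1}$$

Let $M$ be the $n\times n$ matrix whose $i$-th row is $D(\partial_iw)$, the *Hessian* of $w$. By (1), $M\xi=0$.

We also have $M^*=M$. By linearity it suffices to check this for the contribution of one word of $w$. Its contribution to $M_{ij}$ has one term for each ordered pair of distinct positions occupied by $x_i$ and $x_j$. That term is $u\otimes v$ if the word, read cyclically from the first position of the pair, is $x_iux_jv$. Exchanging the two positions exchanges $u$ and $v$.

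It follows that $\xi^*M=(M\xi)^*=0$. Right multiplication by these matrices therefore gives a complex of bimodules
$$C:\qquad 0\longrightarrow E\xrightarrow{\ \xi^*\ }E^n\xrightarrow{\ M\ }E^n\xrightarrow{\ \xi\ }E\xrightarrow{\ \mu\ }A\longrightarrow0,$$
where $\mu(a\otimes b)=ab$. From left to right, call the free bimodules $C_3,C_2,C_1,C_0$ and the maps between them $d_3,d_2,d_1$. Place their bases in degrees $N+1,\,N,\,1,\,0$ respectively. Then all the maps preserve degree.

**Lemma 1.** *The complex $C$ is exact at $C_1$, $C_0$ and $A$.*

*Proof.* The map $\mu$ is onto. Put $\Omega=\operatorname{coker}d_2$, and let $\delta:\Omega\to E$ be induced by $d_1$. Since each $D(\partial_iw)$ vanishes in $\Omega$, the map $D$ induces a derivation $A\to\Omega$. Define a linear map $s:E\to\Omega$ by $s(a\otimes b)=D(a)b$. The Leibniz rule and (1) give
$$s\delta(ae_jb)=D(ax_j)b-D(a)x_jb=ae_jb,\qquad \delta s(a\otimes b)=a\otimes b-1\otimes ab .$$
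By the first identity, $\delta$ is injective. By the second, its image contains $\ker\mu$. ∎

**Lemma 2.** *The algebra $A$ is 3-Calabi–Yau if and only if $C$ is exact.*

*Proof.* Let $P$ be $C$ with the term $A$ deleted. Identify a row $y\in E^r$ with the functional $z\mapsto zy^*$. This is a bimodule isomorphism $E^r\cong\operatorname{Hom}_E(E^r,E)$, because the inner action of $e\in E$ is right multiplication by $e^*$.

Since $zBy^*=z(yB^*)^*$, the dual of right multiplication by $B$ is right multiplication by $B^*$. Thus $\operatorname{Hom}_E(P,E)$ has successive differentials $\xi^*,M,\xi$, just as $P$ does. Hence, as bimodules,
$$H^i(\operatorname{Hom}_E(P,E))\cong H_{3-i}(P). \tag{2}$$

By Lemma 1, $C_2\to C_1\to C_0$ is the beginning of a free resolution of $A$. So for $i=0,1$ the left side of (2) is $\operatorname{Ext}_E^i(A,E)$. If $A$ is 3-Calabi–Yau, these two groups vanish, and $C$ is exact at $C_3$ and $C_2$ as well.

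Conversely, if $C$ is exact, then $P$ is a finite resolution of $A$ by finitely generated free bimodules. By (2), $\operatorname{Ext}^i_E(A,E)$ is $A$ for $i=3$ and zero otherwise. ∎

## 3. Proof of the Theorem

**Lemma 3.** *If $A$ is infinite-dimensional, then $\ker d_3\subseteq A_{\ge1}\otimes A$.*

*Proof.* Let $z\in\ker d_3$. This means that
$$z\,(a\otimes1)=z\,(1\otimes a) \tag{3}$$
for $a=x_1,\dots,x_n$. If (3) holds for $a$ and $a'$, then $z(aa'\otimes1)=z(a'\otimes a)=z(1\otimes aa')$. So (3) holds for every $a\in A$.

Write $z=1\otimes b+z'$ with $z'\in(A_1\oplus\dots\oplus A_q)\otimes A$, and choose $0\ne a\in A_m$ with $m>q$. The component of (3) in $A_m\otimes A$ reads $a\otimes b=0$. Hence $b=0$. ∎

*Proof of the Theorem.* In each degree, $C$ is a complex of finite-dimensional vector spaces. The generating series of their Euler characteristics is
$$p\,h_A^2-h_A=h_A\,(p\,h_A-1). \tag{4}$$
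If $A$ is 3-Calabi–Yau, then $C$ is exact by Lemma 2. So (4) vanishes, and $h_A=p^{-1}$.

Conversely, suppose that $p\,h_A=1$. Then $h_A$ is not a polynomial, so Lemma 3 applies. Put $K=C/A_{\ge1}C$. Every term of $C$ is free as a graded left $A$-module, so multiplication gives isomorphisms of complexes
$$A_j\otimes K\;\cong\;A_{\ge j}C/A_{\ge j+1}C. \tag{5}$$

We prove by induction on $m\geq 0$ that both $C$ and $K$ are exact in degree $m$. Assume this in all degrees below $m$.

1. By (5), the degree $m$ part of $A_{\ge1}C$ has a finite filtration whose quotients are direct sums of copies of the degree $m-j$ parts of $K$, for $1\le j\le m$. These are exact. So $A_{\ge1}C$ is exact in degree $m$.
2. By Lemma 3, $\ker d_3$ lies in the subcomplex $A_{\ge1}C$. So $d_3$ is injective in degree $m$.
3. By step 2 and Lemma 1, the degree $m$ part of $C$ can have homology only at $C_2$. Its Euler characteristic is zero by (4), so it is exact.
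4. By steps 1 and 3, the quotient $K=C/A_{\ge1}C$ is exact in degree $m$.

Thus $C$ is exact, and $A$ is 3-Calabi–Yau by Lemma 2. ∎

## 4. Consequences and comparison

The additional hypotheses in the earlier criteria now follow from the Hilbert series.

**Corollary.** *If $h_A=p^{-1}$, then $A$ is $N$-Koszul of global dimension 3, and its left and right graded socles are zero.*

*Proof.* We showed that $K$ is exact. It has the form
$$0\to A(-N-1)\to A(-N)^n\to A(-1)^n\to A\to k\to0,$$
and the matrices between its free terms have entries of positive degree. It is therefore the minimal free resolution of the right module $k$. It has length 3 and generators in degrees $0,1,N,N+1$, which is the first assertion.

The leftmost map of $K$ is $b\mapsto(x_1b,\dots,x_nb)$, so the left socle is zero. For the right socle, apply this to $A^{\mathrm{op}}$, which is defined by the reversed potential and has the same Hilbert series. ∎

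**Weighted generators.** Suppose instead that $\deg x_i=a_i\geq 1$ and that $w$ is homogeneous of degree $\ell>\max_i a_i$. Place the bases of $C_3,C_2,C_1,C_0$ in degrees $\ell,\ \ell-a_i,\ a_i,\ 0$, and put
$$p(t)=1-\sum_it^{a_i}+\sum_it^{\ell-a_i}-t^\ell .$$
The Theorem and its proof then hold with no other change.

**Comparison with earlier proofs.** For sufficiency, [BS] starts from a minimal graded bimodule resolution. It uses $N$-Koszulity to read the ranks and length of that resolution from $h_A$, and identifies the third syzygy space with the line spanned by the cyclic sum of $w$. It also constructs a self-duality that requires the relations to be linearly independent. For necessity, it uses the theorem that Calabi–Yau algebras are Artin–Schelter Gorenstein [BT, Proposition 4.3], followed by the Gorenstein symmetry of minimal resolutions. None of these structural results is used above, and linear independence of the relations never has to be checked.

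One can shorten [BS] by starting from the complex of [G] and [B], but its exactness must still be proved. The route through [IS] or [RR] needs a dimension count on the one-sided complex, a separate deduction from Koszulity that the socle vanishes, and a passage from one-sided modules back to bimodules. Here Lemma 3 replaces all use of Koszulity, and a single induction does the rest.

The filtration (5) is the usual one from the graded Nakayama lemma, and the Euler characteristic count in step 3 is the bimodule form of the count in [IS]. Lemma 3 is in the spirit of the classical proof that a separable algebra over a field is finite-dimensional. Its use here depends on keeping both tensor factors: it places $\ker d_3$ inside the part of $C$ that is controlled by lower degrees.
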